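\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quiver Grassmannians and the canonical basis]{Transverse quiver Grassmannians and the canonical basis of tame cluster algebras}
\author{Claude}
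\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theta basis of a cluster algebra with a tame Jacobian algebra and a reddening sequence is given, in every seed, by Euler characteristics of transverse loci of quiver Grassmannians. Cerulli Irelli and Esposito found such a formula in types $A_1^{(1)}$ and $A_2^{(1)}$. Our result covers all simply laced affine types, all marked surfaces except the closed ones with one puncture, and the elliptic types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. The main tool holds in wild type too: it confines the theta expansion of a Caldero--Chapoton character to the intersection of two polytopes.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}
Sherman and Zelevinsky \cite{SZ} found a \emph{canonical basis} of the cluster algebra of the Kronecker quiver. It consists of the cluster monomials and of Chebyshev polynomials $z_m$ in one further element. A similar basis exists in type $A_2^{(1)}$ \cite{CI}. Cluster monomials are Caldero--Chapoton characters, that is, generating functions of Euler characteristics of quiver Grassmannians. Cerulli Irelli and Esposito \cite{CE} discovered that $z_m$ has the same form, provided that each quiver Grassmannian of the indecomposable regular representation of dimension $(m,m)$ is replaced by its smooth part. They introduced modified characters $CC^{(k)}$ and hoped that their method would lead to canonical bases in higher rank.

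A canonical basis in higher rank is now available: the theta basis $\{\vartheta_g\}$ of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, whose elements are indecomposable positive elements in the sense of \cite{Mandel}. It is defined by counting broken lines, with no reference to representations. In this paper we show that the construction of \cite{CE} computes it whenever the representation theory is tame.

Throughout, $(Q,W)$ is a non--degenerate quiver with potential on the vertices $1,\dots,n$, its Jacobian algebra $J$ over $\Cx$ is finite dimensional, and $Q$ has a reddening sequence (for example, a maximal green sequence). We use principal coefficients and put
$$
b_{ij}=\#\{j\to i\}-\#\{i\to j\},\qquad \hat y_j=y_j\prod_i x_i^{b_{ij}} .
$$
To a submodule $U$ of a $J$--module $M$ we attach the integer
$$
K_U:=\operatorname{rank}\bigl(\Ext^1(M,M)\longrightarrow \Ext^1(U,M/U)\bigr).
$$
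We call $U$ \emph{transverse} if $K_U=0$, which means that $U$ follows every first order deformation of $M$. Let $Gr_e(M)^{(k)}$ be the locus $K_U=k$ in the variety $Gr_e(M)$ of submodules of dimension vector $e$. For a decorated representation $\cM$ with underlying module $M$ and $g$--vector $g$ we set
$$
CC^{(k)}(\cM):=x^{g}\sum_e\chi\bigl(Gr_e(M)^{(k)}\bigr)\,\hat y^{e},\qquad CC(\cM)=\sum_k CC^{(k)}(\cM).
$$
If $Q$ is acyclic then $K_U=\dim\Ext^1(U,M/U)$, and these are the characters of \cite{CE}.

Suppose that $J$ is tame. Then every $g\in\ZZ^n$ has a generic decomposition $g=g_0+\sum_{i=1}^s m_ig_i$ (section~\ref{Sec:Generic}). Here $g_0$ is the $g$--vector of a rigid decorated representation $\cR$, and $g_1,\dots,g_s$ are the distinct $g$--vectors of general bricks $X_1,\dots,X_s$ lying in homogeneous tubes. Let $X_i^{[m]}$ be the module of quasi--length $m$ in the tube of $X_i$, and put
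$$
\delta_i:=\bdim X_i,\qquad \cM_g:=\cR\oplus X_1^{[m_1]}\oplus\cdots\oplus X_s^{[m_s]}.
$$
Define the Chebyshev polynomials $T_m$, $m\geq1$, by $T_m(a+b,ab)=a^m+b^m$.

\begin{theorem}\label{Thm:Main}
Let $J$ be tame. For every $g\in\ZZ^n$,
\begin{equation}\label{Eq:Main}
\vartheta_g=CC^{(0)}(\cM_g)=CC(\cR)\prod_{i=1}^s T_{m_i}\bigl(CC(X_i),y^{\delta_i}\bigr).
\end{equation}
The other strata give the other terms of the theta expansion of $CC(\cM_g)$:
\begin{equation}\label{Eq:Strata}
CC^{(k)}(\cM_g)=\sum_{\substack{k_1+\cdots+k_s=k\\ 0\leq 2k_i\leq m_i}} y^{\sum k_i\delta_i}\,\vartheta_{g-2\sum k_ig_i}.
\end{equation}
\end{theorem}

The hypotheses are preserved by mutation \cite{GLS1,Muller}, so the theorem describes the basis in every seed. By \cite{GLS1} and \cite{Mills} they can be met for every connected quiver of finite mutation type, with the following exceptions: the Kronecker quivers with at least three arrows, the classes $X_6$ and $X_7$, and the closed surfaces with one puncture.

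Part of the argument does not need tameness. In section~\ref{Sec:Geom} we attach two polytopes $P^+(\cM)$ and $P^-(\cM)$ to every decorated representation. The first is spanned by the dimension vectors of its submodules, the second by those of the quotients of its inverse Auslander--Reiten translate.

\begin{theorem}\label{Thm:Wild}
Let $J$ be of any representation type.
\begin{enumerate}
\item For every decorated representation $\cM$ with $g$--vector $g$, the character $CC(\cM)$ is a linear combination of the elements $y^e\vartheta_{g+Be}$ with $e\in P^+(\cM)\cap P^-(\cM)$.
\item If $X$ is a brick at the mouth of a homogeneous tube, with $g$--vector $g$, then $\vartheta_{mg}=CC^{(0)}(X^{[m]})=T_m(CC(X),y^{\bdim X})$ for all $m\geq1$.
\end{enumerate}
\end{theorem}

Several cases of these formulas are known. For acyclic affine quivers, Dupont \cite{Dupont} realized Chebyshev polynomials by transverse quiver Grassmannians, and \cite{CDE} identified the latter with the loci $\Ext^1(U,M/U)=0$. Dupont and Thomas \cite{DT} determined the canonical basis in type $\tilde A$. The theta basis was described by Chebyshev polynomials for surfaces by Mandel and Qin \cite{MQ}, and in acyclic affine type by Reading and Stella \cite{RS}. Chebyshev polynomials attached to a Kronecker subquiver are shown to be theta functions in \cite{CMMM}. To our knowledge, the geometric formulas \eqref{Eq:Main} and \eqref{Eq:Strata} are new beyond acyclic affine seeds, and the theta basis of the elliptic types $E$ had not been determined. Our proof treats all types at once and uses neither \cite{MQ} nor \cite{RS}.

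In section~\ref{Sec:Geom} we stratify the quiver Grassmannians of $\cM_g$, adapting the stratification of \cite{CE} to algebras with relations. In section~\ref{Sec:Cluster} we identify the resulting characters. Expanding a character in the first and in the last seed of a reddening sequence gives two bounds on its theta expansion. The use of two opposite seeds goes back to Qin \cite{Qin}, and the bounds come from the valuative independence theorem of Cheung, Magee, Mandel and Muller \cite{CMMM}. For $\cM_g$ the two polytopes lie on opposite sides of a hyperplane, so only one face of $P^+$ matters. On this face the theta coefficients turn out to be Laurent coefficients, and transversality removes all but one of them.

\section{Geometric structure of quiver Grassmannians}\label{Sec:Geom}

We follow the conventions of \cite{DWZ}. We write $[M,N]=\dim\Hom(M,N)$ and $[M,N]^1=\dim\Ext^1(M,N)$, and we denote by $S_i$ and $P_i$ the simple and the indecomposable projective modules. For $h\in\RR^n$ we abbreviate $h\cdot\bdim N$ to $h(N)$. A \emph{decorated representation} is a pair $\cM=(M,v)$ of a module and a vector $v\in\NN^n$; a module $M$ is identified with $(M,0)$. We put
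$$
g(\cM)_i:=[S_i,M]^1-[S_i,M]+v_i,\qquad \cM^-:=\tau^{-1}M\oplus\bigoplus_i P_i^{v_i}.
$$
A minimal injective copresentation of $M$ gives, for $g=g(\cM)$ and any module $N$, the Auslander--Reiten formula
\begin{equation}\label{Eq:AR}
g(N)=[\cM^-,N]-[N,M].
\end{equation}
Since $J$ is a Jacobian algebra, one also has (see \cite[sections 1 and 10]{DWZ})
\begin{equation}\label{Eq:Skew}
\bigl([S_i,M]^1-[S_i,M]\bigr)-\bigl([M,S_i]^1-[M,S_i]\bigr)=-(B\bdim M)_i .
\end{equation}
Two decorated representations $\cM$ and $\cN$ are \emph{orthogonal} if $[\cM^-,N]=[\cN^-,M]=0$. This implies $[M,N]^1=[N,M]^1=0$. We say that $\cM$ is \emph{rigid} if it is orthogonal to itself.

Let $Gr^e(N)$ be the variety of quotients of $N$ of dimension vector $e$, and set
$$
F^+_{\cM}:=\sum_e\chi(Gr_e(M))\,y^e,\qquad F^-_{\cM}:=\sum_e\chi(Gr^e(\cM^-))\,y^e .
$$
Both polynomials are multiplicative on direct sums. Let $P^+(\cM)$ be the convex hull of the dimension vectors of the submodules of $M$, and $P^-(\cM)$ that of the quotients of $\cM^-$. Then $P^\pm(\cM)$ is the Newton polytope of $F^\pm_\cM$ (see \cite{Fei}). Indeed the submodules maximizing a linear form are closed under sums, so the Grassmannian at a vertex is a single point.

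\subsection{Homogeneous bricks}
By a \emph{homogeneous brick} we mean a module $X$ with $\End(X)=\Cx$ at the mouth of a homogeneous tube. The modules of the tube are $X=X^{[1]},X^{[2]},\dots$, and we put $X^{[0]}=0$. The module $X^{[m]}$ is indecomposable and has a filtration with $m$ factors $X$. It satisfies $\tau X^{[m]}\simeq X^{[m]}$, and the almost split sequences are
\begin{equation}\label{Eq:Tube}
0\to X^{[m]}\to X^{[m-1]}\oplus X^{[m+1]}\to X^{[m]}\to0 .
\end{equation}
Recall that a module $N$ is \emph{$h$--semistable} if $h(N)=0$ and $h(U)\leq0$ for all submodules $U$. These modules form an abelian length category, closed under extensions, whose simple objects are called \emph{$h$--stable}.

\begin{lemma}\label{Lemma:Brick}
Let $X$ be a homogeneous brick, $g=g(X)$ and $\delta=\bdim X$.
\begin{enumerate}
\item $X$ is $g$--stable and is not a simple module.
\item $B\delta=-2g$ and $g(X^{[m]})=mg$.
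\item The modules filtered by $X$ form a category equivalent to that of the finite dimensional nilpotent $\Cx[t]$--modules, with $X^{[m]}$ corresponding to $\Cx[t]/(t^m)$.
\item Every submodule $U$ of $X^{[m]}$ has $g(U)\leq0$. Equality holds exactly for the members of the chain $0\subset X^{[1]}\subset\cdots\subset X^{[m]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Eq:AR} we have $g(U)=[X,U]-[U,X]$. This is zero for $U=X$. For $0\neq U\subsetneq X$ it is negative, because $X$ is a brick and so $[X,U]=0$. Moreover $X$ has a self--extension while $Q$ has no loops. This proves (1).

From $\tau X\simeq X$ we get $[S_i,X]^1=[X,S_i]$ and $[X,S_i]^1=[S_i,X]$. Hence the left hand side of \eqref{Eq:Skew} is $2g_i$. No module of the tube is simple, so $\Hom(S_i,-)$ and $\Hom(-,S_i)$ are exact on \eqref{Eq:Tube}. Therefore $g(X^{[m]})_i=[X^{[m]},S_i]-[S_i,X^{[m]}]$ is linear in $m$. This proves (2).

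We have $0<[X,X]^1\leq[X,\tau X]=1$. So the modules filtered by $X$ form a length category with one simple object, whose space of self--extensions is a line. Such a category consists of the finite length modules over a quotient of $\Cx[[t]]$. Ours has indecomposables of every length, which gives (3).

Finally $X^{[m]}$ is $g$--semistable by (1). A submodule with $g(U)=0$ is $g$--semistable as well, and hence it is filtered by $X$. Now (4) follows from (3).
\end{proof}

\subsection{Stratification of $Gr_e(X^{[m]})$}
For the Kronecker quiver the next theorem is proved in \cite{CE}. In general $\Ext^1(U,M/U)$ is larger than the image of $\Ext^1(M,M)$, and this is the reason for our definition of $K_U$.

\begin{theorem}\label{Thm:Strat}
Let $X$ be a homogeneous brick of dimension vector $\delta$, and let $U$ be a submodule of $M=X^{[m]}$. Let $a$ be maximal and $b$ minimal such that $X^{[a]}\subseteq U\subseteq X^{[b]}$. Then
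$$
K_U=\min(a,m-b).
$$
In particular the locus $K_U\geq k$ in $Gr_e(M)$ is empty for $2k>m$. For $2k\leq m$ it is closed, and $U\mapsto U/X^{[k]}$ identifies it with $Gr_{e-k\delta}(X^{[m-2k]})$.
\end{theorem}
\begin{proof}
Put $E=\Ext^1(M,M)$. By lemma~\ref{Lemma:Brick}(3), $E\simeq\Cx[t]/(t^m)$. The maps from $E$ to $\Ext^1(X^{[a]},M)$ and to $\Ext^1(M,M/X^{[b]})$ have kernels $t^aE$ and $t^{m-b}E$. The map from $E$ to $\Ext^1(X^{[a]},M/X^{[b]})$ has rank $\min(a,m-b)$. This last map factors through $\Ext^1(U,M/U)$, so $K_U\geq\min(a,m-b)$.

For the other inequality we use Auslander--Reiten duality. Since $\tau^{-1}M\simeq M$, the restriction $E\to\Ext^1(U,M)$ is dual to the map
$$
\underline{\Hom}(M,U)\to\underline{\Hom}(M,M)
$$
induced by the inclusion. The image of an endomorphism of $M$ is one of the $X^{[j]}$, so every morphism $M\to U$ lands in $X^{[a]}$. Thus $E\to\Ext^1(U,M)$ and $E\to\Ext^1(X^{[a]},M)$ have the same kernel $t^aE$.

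Dually, $E\to\Ext^1(M,M/U)$ is dual to $\overline{\Hom}(M/U,M)\to\overline{\Hom}(M,M)$. An endomorphism of $M$ vanishing on $U$ vanishes on $X^{[b]}$, so the kernel of $E\to\Ext^1(M,M/U)$ is $t^{m-b}E$. The map $E\to\Ext^1(U,M/U)$ kills both kernels, and hence its rank is at most $\min(a,m-b)$.

It follows that $K_U\geq k$ if and only if $X^{[k]}\subseteq U\subseteq X^{[m-k]}$. This gives the remaining claims.
\end{proof}

\begin{definition}\label{Def:System}
An \emph{orthogonal system} consists of a rigid decorated representation $\cR$ with underlying module $R$, homogeneous bricks $X_1,\dots,X_s$ orthogonal to each other and to $\cR$, and integers $m_1,\dots,m_s\geq1$. We write
\begin{gather*}
g_0=g(\cR),\qquad g_i=g(X_i),\qquad \delta_i=\bdim X_i,\qquad g=g_0+\sum_{i=1}^s m_ig_i,\\
\cM=\cR\oplus\bigoplus_{i=1}^s X_i^{[m_i]},\qquad P^\pm=P^\pm(\cR)+\sum_{i=1}^s m_iP^\pm(X_i).
\end{gather*}
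\end{definition}

\begin{corollary}\label{Cor:Strata}
For a homogeneous brick $X$ of dimension vector $\delta$ and $2k\leq m$,
$$
CC^{(k)}(X^{[m]})=y^{k\delta}\,CC^{(0)}(X^{[m-2k]}),\qquad CC^{(0)}(X^{[m]})=CC(X^{[m]})-y^{\delta}\,CC(X^{[m-2]}),
$$
where the last term is omitted for $m\leq1$. For an orthogonal system,
$$
CC^{(k)}(\cM)=CC(\cR)\sum_{k_1+\cdots+k_s=k}\ \prod_{i=1}^s CC^{(k_i)}(X_i^{[m_i]}).
$$
\end{corollary}
\begin{proof}
The first two formulas follow from theorem~\ref{Thm:Strat}, since $\hat y^{\delta}=y^{\delta}x^{-2g(X)}$ by lemma~\ref{Lemma:Brick}(2).

The torus $(\Cx^*)^{s+1}$ rescales the summands of the module $M$ underlying $\cM$ and preserves the constructible sets $Gr_e(M)^{(k)}$. Their Euler characteristics are therefore those of their fixed loci. The fixed points are the submodules $U=U_0\oplus\cdots\oplus U_s$ with $U_0\subseteq R$ and $U_i\subseteq X_i^{[m_i]}$. By orthogonality, $\Ext^1(M,M)$ is the direct sum of the spaces $\Ext^1(X_i^{[m_i]},X_i^{[m_i]})$. Hence $K_U=K_{U_1}+\cdots+K_{U_s}$, and the third formula follows.
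\end{proof}

\subsection{The polytopes of an orthogonal system}

\begin{lemma}\label{Lemma:Polytopes}
For an orthogonal system and $0\leq j\leq s$, the linear form $g_j$ is non--positive on $P^+$ and non--negative on $P^-$, and it vanishes on $\delta_1,\dots,\delta_s$. Moreover
$$
\{e\in P^+ :\ g\cdot e=0\}=Z:=\Bigl\{\sum_{i=1}^s k_i\delta_i:\ k_i\in\RR,\ 0\leq k_i\leq m_i\Bigr\}.
$$
In particular $P^+\cap P^-\subseteq Z$.
\end{lemma}
\begin{proof}
Let $\cN$ and $\cN'$ be members of the list $\cR,X_1,\dots,X_s$, and let $h=g(\cN)$. Suppose first that they are orthogonal. For a submodule $U$ of $N'$ we have $[\cN^-,U]=0$, so $h(U)=-[U,N]\leq0$ by \eqref{Eq:AR}. For a quotient $Y$ of $\cN'^-$ we have $[Y,N]=0$, so $h(Y)\geq0$. In the remaining case $\cN=\cN'=X_i$, the same inequalities follow from the stability of $X_i\simeq X_i^-$. This proves the claims about signs. Since $\delta_i$ lies in both $P^+(X_i)$ and $P^-(X_i)$, it is killed by every $g_j$.

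If $0\neq U\subseteq R$ then $g_0(U)=-[U,R]<0$. If $0\neq U\subsetneq X_i$ then $g_i(U)<0$. So the face of $P^+(\cR)$ where $g$ vanishes is $\{0\}$, and that of $P^+(X_i)$ is the segment from $0$ to $\delta_i$. The face of a Minkowski sum is the sum of the faces.
\end{proof}

\subsection{Generic decompositions}\label{Sec:Generic}
For every $h\in\ZZ^n$, a general injective copresentation of class $h$ defines a \emph{general} decorated representation with $g$--vector $h$. We call $h$ \emph{indecomposable} if this representation is indecomposable. We call $h$ and $h'$ \emph{orthogonal} if a general pair of representations with these $g$--vectors is orthogonal. By semicontinuity it is enough to find one orthogonal pair. We need two known results.

\begin{itemize}
\item[(G1)] \cite[Theorem 4.4]{DF} Every $h\in\ZZ^n$ is a sum $h_1+\cdots+h_r$ of indecomposable vectors such that $h_a$ and $h_b$ are orthogonal for $a\neq b$. This \emph{generic decomposition} is unique up to order. A general representation with $g$--vector $h$ is a direct sum of general ones with $g$--vectors $h_a$.
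\item[(G2)] \cite[Theorem 3.8]{PY}, based on \cite{CB} and \cite{GLS2}. Let $J$ be tame and $h$ indecomposable. Then either the general representation with $g$--vector $h$ is rigid, or the general ones are homogeneous bricks, forming infinitely many isomorphism classes.
\end{itemize}

In the second case of (G2), two non--isomorphic bricks of the family are $h$--stable, and hence orthogonal. So over a tame algebra every indecomposable vector is orthogonal to itself. By collecting the rigid summands of $g$, and the equal non--rigid ones, we obtain an orthogonal system with distinct vectors $g_1,\dots,g_s$. We call it the \emph{generic system} of $g$. Its representation $\cM$ is the $\cM_g$ of the introduction, and we write $M_g$ for the underlying module.

\begin{lemma}\label{Lemma:Indep}
In a generic system, the vectors $\delta_1,\dots,\delta_s$ are linearly independent.
\end{lemma}
\begin{proof}
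A non--trivial integral relation among the $\delta_i$ gives one among the $g_i=-B\delta_i/2$. Separating its positive and negative coefficients, we obtain two different generic decompositions of one vector. This contradicts (G1).
\end{proof}

\section{Application to cluster algebras}\label{Sec:Cluster}

\subsection{Theta functions}
Let $\cU$ be the upper cluster algebra of $Q$ with invertible principal coefficients. We recall from \cite{GHKK} what we need about its scattering diagram in $\RR^n$.

Each wall lies in a hyperplane $p^\perp$ with $0\neq p\in\NN^n$. Crossing it multiplies a monomial $y^ex^h$ by a power series in $\hat y^p$ with constant term $1$, and this series is trivial if $h\cdot p=0$. Only finitely many walls matter up to any given degree in $y$. In degree one they are the coordinate hyperplanes, with functions $1+\hat y_j$. An element $f\in\cU$ has an expansion $f_\theta$ at each generic point $\theta$, obtained from its initial Laurent expansion by wall--crossing from the positive orthant. The negative orthant is the chamber of the last seed of a reddening sequence. There $f_\theta$ is the Laurent expansion of $f$ in that seed, up to a monomial change of variables.

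The expansion $\vartheta_{h,\theta}$ is the sum of the final monomials of the broken lines which come in from infinity carrying $x^h$ and end at $\theta$. A segment carrying $y^ex^{h'}$ runs in the direction $-h'$. Since $Q$ has a reddening sequence, the elements $y^e\vartheta_h$ with $e,h\in\ZZ^n$ form a basis of $\cU$ (\cite[section 8]{GHKK}, see also \cite{Qin}).

We say that $f\in\cU$ \emph{has degree $g$} if its initial expansion is $x^gF^+_f(\hat y)$ for a polynomial $F_f^+$. Its expansion in the negative orthant is then $x^gF^-_f(\hat y)$ for a polynomial $F_f^-$. Let $N^\pm(f)$ be the Newton polytope of $F^\pm_f$. The element $\vartheta_h$ has degree $h$, and $F^\pm_{\vartheta_h}(0)=1$. By triangularity, an element of degree $g$ is a finite sum
\begin{equation}\label{Eq:Expansion}
f=\sum_{e\in\NN^n}a_e\,y^e\,\vartheta_{g+Be},\qquad a_0=F_f^+(0).
\end{equation}
We use three further results.

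\begin{itemize}
\item[(C1)] \emph{Characters.} For every decorated representation $\cM$, the element $CC(\cM)$ lies in $\cU$, has degree $g(\cM)$, and satisfies $F^\pm_{CC(\cM)}=F^\pm_{\cM}$. Indeed, the expansion of $CC(\cM)$ in another seed is given by the mutated representation (\cite[Lemma 5.2]{DWZ}, \cite{Plamondon}). A reddening sequence replaces the cluster--tilting object by its shift \cite{Keller}, and so replaces $M$ by $\cM^-$. It also inverts the variables $\hat y_j$, which exchanges submodules and quotients.
\item[(C2)] \emph{Valuative independence} \cite{CMMM}. In any seed, the value of a monomial valuation on a linear combination of the $y^e\vartheta_h$ is the minimum of its values on the terms that occur. For the two seeds above this gives, in the notation of \eqref{Eq:Expansion},
$$
a_e\neq0\quad\Longrightarrow\quad e+N^\pm(\vartheta_{g+Be})\subseteq N^\pm(f).
$$
\item[(C3)] \emph{The top term} \cite[sections 3.4 and 5]{Qin}. The theta function $\vartheta_h$ and the character of a general decorated representation $\cM$ with $g$--vector $h$ are bipointed, with the same support dimension. In particular $y^{\bdim M}$ occurs in $F^+_{\vartheta_h}$.
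\end{itemize}

\begin{proof}[Proof of theorem~\ref{Thm:Wild}(1)]
Both polytopes $N^\pm(\vartheta_h)$ contain $0$. By (C1) and (C2), every $e$ with $a_e\neq0$ in the expansion of $CC(\cM)$ lies in $P^+(\cM)$ and in $P^-(\cM)$.
\end{proof}

\subsection{Reading off a coefficient}
The coefficient $a_e$ is a Laurent coefficient in a chamber close to $g+Be$ \cite[Proposition 6.4]{GHKK}. The next lemma says when it can already be read in the initial seed.

\begin{lemma}\label{Lemma:Face}
Let $f\in\cU$ have degree $g$, let $e\in\NN^n$ and put $h=g+Be$. Suppose that $h\cdot e'\leq h\cdot e$ for all $e'\in N^+(f)$. Then $a_e$ is the coefficient of $y^e$ in $F^+_f$.
\end{lemma}
\begin{proof}
We discard all terms of total degree greater than $|e|$ in $y$, so that there are finitely many walls. Choose a generic point $\theta_0$ of the positive orthant and consider the ray $\theta_t=\theta_0+th$, $t\geq0$. It meets a hyperplane $p^\perp$ at most once, and only if $h\cdot p<0$. Fix $T$ beyond all its crossings with walls.

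A broken line ending at $\theta_T$ with final monomial a multiple of $y^ex^h$ has its last segment on the ray $\{\theta_t:t\geq T\}$. This ray meets no wall, so the broken line is straight. Hence $y^ex^h$ occurs in $y^{e'}\vartheta_{g+Be',\theta_T}$ only for $e'=e$, and then with coefficient one. Thus $a_e$ is the coefficient of $x^g\hat y^e=y^ex^h$ in $f_{\theta_T}$.

Now move from $\theta_0$ to $\theta_T$. At each wall a term $x^g\hat y^{e'}$ is kept, and it creates only terms $x^g\hat y^{e'+jp}$ with $j>0$. These satisfy $h\cdot(e'+jp)<h\cdot e'$. So no term with $h\cdot e'\geq h\cdot e$ is ever created, and the coefficient of $x^g\hat y^e$ does not change.
\end{proof}

\subsection{The canonical basis}
Fix an orthogonal system, with the notation of definition~\ref{Def:System}. Let us call an element $f\in\cU$ of degree $g$ \emph{adapted} to the system if $N^\pm(f)\subseteq P^\pm$ and the terms $y^e$ of $F_f^+$ with $g\cdot e=0$ add up to
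\begin{equation}\label{Eq:FacePoly}
\prod_{i=1}^s\bigl(1+y^{m_i\delta_i}\bigr).
\end{equation}

\begin{lemma}\label{Lemma:Adapted}
The elements $CC^{(0)}(\cM)$ and $\Theta:=CC(\cR)\prod_i T_{m_i}(CC(X_i),y^{\delta_i})$ are adapted. Moreover $N^\pm(\Theta)=P^\pm$.
\end{lemma}
\begin{proof}
Both elements lie in $\cU$ and have degree $g$, by (C1), corollary~\ref{Cor:Strata} and lemma~\ref{Lemma:Brick}(2). Both are products with one factor for $\cR$ and one for each $X_i$. For a polynomial supported in the half--space $g\leq0$, call the sum of its terms with $g\cdot e=0$ its \emph{face}. Faces are multiplicative, so we can work with one factor at a time. By the proof of lemma~\ref{Lemma:Polytopes}, the face of $F^+_{\cR}$ is $1$.

Let $X=X_i$, $m=m_i$, $\delta=\delta_i$ and $Y=y^\delta$. The polynomials attached to $CC^{(0)}(X^{[m]})$ are $F^\pm_{X^{[m]}}-YF^\pm_{X^{[m-2]}}$. The filtration by copies of $X$ gives $P^\pm(X^{[j]})\subseteq jP^\pm(X)$, and $0,\delta\in P^\pm(X)$. So these polynomials are supported in $mP^\pm(X)$. By lemmas~\ref{Lemma:Brick}(4) and~\ref{Lemma:Polytopes}, the face of $F^+_{X^{[j]}}$ is $1+Y+\cdots+Y^j$. Hence the face of the difference is $1+Y^m$.

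The polynomials attached to $T_m(CC(X),y^\delta)$ have the form
$$
T_m(F^\pm_X,Y)=(F^\pm_X)^m+\sum_{1\leq k\leq m/2}\gamma_kY^k(F^\pm_X)^{m-2k},\qquad \gamma_k\in\ZZ .
$$
For the sign $+$ the face is $T_m(1+Y,Y)=1+Y^m$. An exponent occurring in a term with $k\geq1$ is a sum of $m$ points of $P^\pm(X)$, among which are both $0$ and $\delta$. It therefore lies in $mP^\pm(X)$ and is not a vertex. So the Newton polytope is exactly $mP^\pm(X)$.
\end{proof}

\begin{theorem}\label{Thm:Adapted}
Consider an orthogonal system of one of the following kinds:
\begin{enumerate}
\item[(a)] $\cR=0$ and $s=1$;
\item[(b)] $J$ is tame and the system is the generic system of $g$.
\end{enumerate}
Then $\vartheta_g$ is the only adapted element of $\cU$.
\end{theorem}
\begin{proof}
Adapted elements exist by lemma~\ref{Lemma:Adapted}. Let $f$ be one of them and expand it as in \eqref{Eq:Expansion}, so that $a_0=1$. Suppose that $a_e\neq0$ for some $e\neq0$, and put $h=g+Be$. We derive a contradiction in three steps. In case (b) we argue by induction on $\dim M_g$.

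\emph{Step 1: the position of $e$.} By (C2) and lemma~\ref{Lemma:Polytopes} we have $e\in P^+\cap P^-\subseteq Z$. Thus $e=\sum k_i\delta_i$ with $0\leq k_i\leq m_i$. The $\delta_i$ are linearly independent (in case (b), by lemma~\ref{Lemma:Indep}), so the $k_i$ are unique and rational. By lemma~\ref{Lemma:Brick}(2),
\begin{equation}\label{Eq:h}
h=g_0+\sum_{i=1}^s c_ig_i,\qquad c_i:=m_i-2k_i .
\end{equation}
Since $g_i\cdot e=0$, a second application of (C2) and lemma~\ref{Lemma:Polytopes} gives
\begin{equation}\label{Eq:Signs}
g_i\leq0\ \text{ on }N^+(\vartheta_h),\qquad g_i\geq0\ \text{ on }N^-(\vartheta_h)\qquad(1\leq i\leq s).
\end{equation}

\emph{Step 2: all the $c_i$ are non--negative.} In case (a), let $S_j$ be a simple quotient of $X_1$. Since $X_1$ is $g_1$--stable and not simple, $g_1(S_j)>0$. If $c_1<0$, then $h_j=c_1g_1(S_j)<0$. A broken line carrying $x^h$ can then bend at the $j$--th coordinate hyperplane on its way to the positive orthant. So $y_j$ occurs in $F^+_{\vartheta_h}$, with coefficient $-h_j$. This contradicts \eqref{Eq:Signs}.

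In case (b), (C2) and (C3) give $e+\bdim M_h\in P^+$. Every point of $P^+$ is bounded above by $\bdim M_g$, so $\dim M_h<\dim M_g$. By induction, $\vartheta_h$ is the element $\Theta$ of the generic system of $h$. Let $\cN$ be an indecomposable summand of the rigid part of that system, or one of its bricks. By lemma~\ref{Lemma:Adapted} we have $P^\pm(\cN)\subseteq N^\pm(\vartheta_h)$. Hence \eqref{Eq:Signs} says that $g_i$ is non--positive on the submodules of $N$ and non--negative on the quotients of $\cN^-$.

Let $X$ be a homogeneous brick with $g$--vector $g_i$. Its proper non--zero quotients have positive $g_i$--value, so every non--zero morphism $X\to N$ is injective. The submodules of $N$ with $g_i$--value zero are $g_i$--semistable and are closed under sums. If $[X,N]\neq0$, then $X$ is one of the finitely many stable factors of the largest of them. Dually, a non--zero morphism $\cN^-\to X$ is surjective, and there is one for only finitely many $X$. By (G2) we can choose $X$ outside these two finite sets. Since $X^-\simeq X$, it is orthogonal to $\cN$. We conclude that each of $g_1,\dots,g_s$ is orthogonal to every summand in the generic decomposition of $h$.

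Choose an integer $\ell\geq1$ such that all the $\ell c_i$ are integers. By \eqref{Eq:h},
$$
\ell h+\sum_{c_i<0}\ell|c_i|\,g_i\ =\ \ell g_0+\sum_{c_i>0}\ell c_i\,g_i .
$$
Replace $h$ and $g_0$ by their generic decompositions. Each side becomes a sum of pairwise orthogonal indecomposable vectors, so by (G1) the two sides have the same summands. A vector $g_i$ with $c_i<0$ would occur on the left. It does not occur on the right, because $g_1,\dots,g_s$ are distinct and the summands of $g_0$ are rigid. Hence no $c_i$ is negative.

\emph{Step 3: the value of $a_e$.} By step 2, \eqref{Eq:h} and lemma~\ref{Lemma:Polytopes}, the form $h$ is non--positive on $P^+\supseteq N^+(f)$, and $h\cdot e=0$. By lemma~\ref{Lemma:Face}, $a_e$ is the coefficient of $y^e$ in $F_f^+$. Since $g\cdot e=0$, this is its coefficient in \eqref{Eq:FacePoly}. The exponents occurring there have $k_i\in\{0,m_i\}$ for all $i$, whereas $e\neq0$ and $k_i\leq m_i/2$ for all $i$. So $a_e=0$, a contradiction.
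\end{proof}

\begin{proof}[Proof of theorems~\ref{Thm:Main} and~\ref{Thm:Wild}(2)]
Formula \eqref{Eq:Main} and theorem~\ref{Thm:Wild}(2) follow from lemma~\ref{Lemma:Adapted} and theorem~\ref{Thm:Adapted}. For $0\leq2k_i\leq m_i$, the generic system of $g-2\sum k_ig_i$ is obtained from that of $g$ by replacing $m_i$ with $m_i-2k_i$ and dropping the bricks of multiplicity zero. So \eqref{Eq:Strata} follows from \eqref{Eq:Main} and corollary~\ref{Cor:Strata}.
\end{proof}

\begin{corollary}
Let $J$ be tame. Then $\chi(Gr_e(M_g)^{(k)})\geq0$ for all $g$, $e$ and $k$. The character of a general decorated representation is a non--negative combination of the elements $y^e\vartheta_h$, and so it is a positive Laurent polynomial in every seed.
\end{corollary}
\begin{proof}
Theta functions have non--negative Laurent coefficients and non--negative structure constants \cite{GHKK}. The first claim then follows from \eqref{Eq:Strata}. By (G1) and \eqref{Eq:Main}, the character of a general representation with $g$--vector $g$ is $\vartheta_{g_0}\prod_i\vartheta_{g_i}^{m_i}$, which gives the second.
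\end{proof}

\subsection{Types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$}
In these types theorem~\ref{Thm:Main} takes a simple form. By \cite{BG}, the cluster category is that of a weighted projective line of tubular type, and its rigid objects correspond to the cluster monomials. Its indecomposable objects lie in tubes, which are grouped into families indexed by a slope $q\in\QQ\cup\{\infty\}$. Let $X_q$ be the mouth of a general homogeneous tube of slope $q$. It is orthogonal to the other tubes of slope $q$, and to no indecomposable object of a different slope. Hence $s\leq1$ in every generic system. The theta basis therefore consists of the cluster monomials and of the elements
$$
CC^{(0)}\bigl(\cR\oplus X_q^{[m]}\bigr)=CC(\cR)\,T_m\bigl(CC(X_q),y^{\bdim X_q}\bigr),\qquad m\geq1,\quad q\in\QQ\cup\{\infty\},
$$
where $\cR$ is a rigid object, possibly zero, all of whose summands have slope $q$. This has the shape of the basis of type $A_2^{(1)}$ in \cite{CI,CE}, with one Chebyshev family for each slope.

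\section{Conclusions}
For tame Jacobian algebras with a reddening sequence, the characters $CC^{(k)}$ of \cite{CE} do what was hoped for them. The transverse locus gives the canonical basis, and the stratification by $K_U$ is the theta expansion of $CC(\cM_g)$. Tameness is used only through (G2), so theorem~\ref{Thm:Main} holds for any $J$ with that property.

We do not obtain a realization of the whole theta basis in wild type. There our results are limited to theorem~\ref{Thm:Wild}, and general representations cannot give the answer. Indeed, over an acyclic quiver every subrepresentation of a general representation is transverse, by generic smoothness. For the Kronecker quiver with four arrows and dimension vector $(3,4)$, one of the quiver Grassmannians is a smooth plane quartic \cite[Example 3.6]{DWZ}. Its Euler characteristic is $-4$, while theta functions have non--negative coefficients. We do not know whether every theta function of a wild quiver equals $CC^{(0)}(\cM)$ for some special $\cM$.

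\begin{thebibliography}{99}

\bibitem{BG}
M.~Barot and C.~Geiss.
\newblock Tubular cluster algebras.
\newblock {\em Math. Z.}, 271, 2012.

\bibitem{CI}
G.~Cerulli Irelli.
\newblock Cluster algebras of type $A_2^{(1)}$.
\newblock arXiv:0904.2543.

\bibitem{CDE}
G.~Cerulli Irelli, G.~Dupont and F.~Esposito.
\newblock A homological interpretation of the transverse quiver Grassmannians.
\newblock arXiv:1005.1405.

\bibitem{CE}
G.~Cerulli Irelli and F.~Esposito.
\newblock Geometry of quiver Grassmannians of Kronecker type and canonical basis of cluster algebras.
\newblock arXiv preprint, 2010.

\bibitem{CMMM}
M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller.
\newblock Valuative independence and cluster theta reciprocity.
\newblock arXiv:2505.09585.

\bibitem{CB}
W.~Crawley-Boevey.
\newblock On tame algebras and bocses.
\newblock {\em Proc. London Math. Soc. (3)}, 56, 1988.

\bibitem{DF}
H.~Derksen and J.~Fei.
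\newblock General presentations of algebras.
\newblock {\em Adv. Math.}, 278, 2015.

\bibitem{DWZ}
H.~Derksen, J.~Weyman and A.~Zelevinsky.
\newblock Quivers with potentials and their representations II: applications to cluster algebras.
\newblock {\em J. Amer. Math. Soc.}, 23, 2010.

\bibitem{Dupont}
G.~Dupont.
\newblock Transverse quiver Grassmannians and bases in affine cluster algebras.
\newblock arXiv:0910.5494.

\bibitem{DT}
G.~Dupont and H.~Thomas.
\newblock Atomic bases in cluster algebras of types $A$ and $\tilde A$.
\newblock arXiv:1106.3758.

\bibitem{Fei}
J.~Fei.
\newblock Combinatorics of $F$--polynomials.
\newblock {\em Int. Math. Res. Not.}, 2023.

\bibitem{GLS1}
C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer.
\newblock The representation type of Jacobian algebras.
\newblock {\em Adv. Math.}, 290, 2016.

\bibitem{GLS2}
C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer.
\newblock Schemes of modules over gentle algebras and laminations of surfaces.
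\newblock {\em Selecta Math. (N.S.)}, 28, 2022.

\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich.
\newblock Canonical bases for cluster algebras.
\newblock {\em J. Amer. Math. Soc.}, 31, 2018.

\bibitem{Keller}
B.~Keller.
\newblock Cluster algebras and derived categories.
\newblock In {\em Derived categories in algebraic geometry}, Eur. Math. Soc., 2012.

\bibitem{Mandel}
T.~Mandel.
\newblock Theta bases are atomic.
\newblock {\em Compos. Math.}, 153, 2017.

\bibitem{MQ}
T.~Mandel and F.~Qin.
\newblock Bracelets bases are theta bases.
\newblock arXiv:2301.11101.

\bibitem{Mills}
M.~Mills.
\newblock Maximal green sequences for quivers of finite mutation type.
\newblock {\em Adv. Math.}, 319, 2017.

\bibitem{Muller}
G.~Muller.
\newblock The existence of a maximal green sequence is not invariant under quiver mutation.
\newblock {\em Electron. J. Combin.}, 23, 2016.

\bibitem{Plamondon}
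P.-G.~Plamondon.
\newblock Generic bases for cluster algebras from the cluster category.
\newblock {\em Int. Math. Res. Not.}, 2013.

\bibitem{PY}
P.-G.~Plamondon and T.~Yurikusa.
\newblock Tame algebras have dense $g$--vector fans (with an appendix by B.~Keller).
\newblock {\em Int. Math. Res. Not.}, 2023.

\bibitem{Qin}
F.~Qin.
\newblock Bases for upper cluster algebras and tropical points.
\newblock {\em J. Eur. Math. Soc.}, 26, 2024.

\bibitem{RS}
N.~Reading and S.~Stella.
\newblock Theta functions in acyclic affine type.
\newblock arXiv:2603.23429.

\bibitem{SZ}
P.~Sherman and A.~Zelevinsky.
\newblock Positivity and canonical bases in rank 2 cluster algebras of finite and affine types.
\newblock {\em Mosc. Math. J.}, 4, 2004.

\end{thebibliography}

\end{document}
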